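\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}[1]{\langle #1 \rangle}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\wu}{\widetilde{u}}
\newcommand{\ts}{\hat{t}}
\newcommand{\vv}{\mathbf{v}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\allowdisplaybreaks[1]

\title[Failure of scattering below the mass-critical exponent]{Failure of asymptotic completeness for defocusing Klein-Gordon systems below the mass-critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Finite energy solutions of the defocusing Klein-Gordon equation on $\R^d$ are known to scatter for energy-subcritical powers $p\ge 1+\frac4d$. We show that, for vector-valued fields, this theory extends to no smaller short-range power. For every $d\ge1$ and every $1+\frac2d<p<1+\frac4d$, we construct a convex potential, homogeneous of degree $p+1$ and arbitrarily close to $|u|^{p+1}/(p+1)$, and a solution of arbitrarily small energy which does not scatter. Nearly all of its energy stays in a region $|x|\le t^{b}$ with $b<1$. The solution is a wave packet whose spreading is slowed down at every dyadic time by incoming waves of summable energy.
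\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the long time behavior of solutions to the defocusing Klein-Gordon system
\begin{equation}\label{NLKG}
u_{tt}-\Delta u+u+\nabla F(u)=0,
\end{equation}
where $u:\R_t\times\R^d_x\to\R^n$. The potential $F\in C^2(\R^n)$ is positive away from the origin and homogeneous of degree $p+1>2$. The model is
\[
F_0(u):=\frac{|u|^{p+1}}{p+1},\qquad \nabla F_0(u)=|u|^{p-1}u .
\]
The energy
\[
E(u)=\int_{\R^d}\Big\{\frac12|u_t|^2+\frac12|\nabla u|^2+\frac12|u|^2+F(u)\Big\}dx
\]
is conserved, and for the powers considered here \eqref{NLKG} is globally well-posed in $H^1\times L^2$ (see \cite{GV85a}). A solution \emph{scatters} if it approaches a solution of the free Klein-Gordon equation in $H^1\times L^2$ as $t\to\infty$. \emph{Asymptotic completeness in the energy space} is the statement that every finite energy solution scatters.

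For scalar fields, after the work of Morawetz and Strauss \cite{MS72}, this statement was proved for energy-subcritical $p>1+\frac4d$ by Brenner \cite{Bre84} and Ginibre and Velo \cite{GV85b} when $d\ge3$, and by Nakanishi \cite{Nak99,Nak01a} when $d=1,2$. Their arguments do not depend on the exact form of $F$. They use conservation laws, power bounds on the nonlinearity, and the positivity of $u\cdot\nabla F-2F$. The mass-critical endpoint $p=1+\frac4d$ was reached for real fields by Killip, Stovall and Visan \cite{KSV12} for $d=2$, by Ikeda, Inui and Okamoto \cite{IIO} for $d=1$ (including an exponential nonlinearity), and by Cheng, Guo and Masaki \cite{CGM} for $d\ge3$.

On the other hand, a localized free wave decays like $t^{-d/2}$, so the nonlinearity is of short range as soon as $p>1+\frac2d$. Small data in weighted spaces do scatter in the range $1+\frac2d<p<1+\frac4d$ when $d\le3$; see Hayashi and Naumkin \cite{HN09}, Sasaki \cite{Sas26} and references therein. For the defocusing Schr\"odinger equation in this range, all $H^1$ data of finite variance scatter \cite{TY84,BGTV}; see also \cite{Nak01b} for the final state problem and \cite{Lee} for the limited regularity of the scattering maps. It is thus natural to ask whether the restriction $p\ge1+\frac4d$ in the energy space is an artifact of the Strichartz estimates. Solitary waves give no obstruction, since the Morawetz estimates exclude them for all $p>1$.

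Our main result is that, for systems, the restriction is real in every dimension.

\begin{thm}\label{thm:main}
Let $d\ge1$, $1+\frac2d<p<1+\frac4d$, and let $r\ge3$ be an integer. There is $n=n(d,r)$ such that, for any $\epsilon_0\in(0,1)$ and any $b_0\in\big(\frac{4}{4+d(p-1)},1\big)$, the following exist:
\begin{itemize}
\item a potential $F\in C^r(\R^n\setminus\{0\})$, homogeneous of degree $p+1$, with
\[
\|F-F_0\|_{C^r(S^{n-1})}<\epsilon_0 ;
\]
\item a global solution $u$ to \eqref{NLKG} with $0<E(u)<\epsilon_0$ and
\begin{equation}\label{trapped}
\liminf_{t\to\infty}\frac12\int_{|x|\le t^{b_0}}\big(|u|^2+|u_t|^2\big)dx\ge(1-\epsilon_0)E(u).
\end{equation}
\end{itemize}
In particular, $u$ does not scatter.
\end{thm}

For small $\epsilon_0$, the potential is strictly convex and $u\cdot\nabla F-2F\sim|u|^{p+1}$. The system is Poincar\'e invariant and obeys the Morawetz estimates. Hence no argument based only on these properties can lower the exponent $1+\frac4d$. On the line, the theorem covers all powers $3<p<5$, up to the quintic power of \cite{IIO}.

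The theorem does not settle the scalar case or the case $F=F_0$. The number of components is large, and $F$ is constructed together with the solution, with an arbitrary but finite number of derivatives. The idea of designing a defocusing potential around a chosen solution is due to Tao \cite{Tao16,Tao18}, who used it to obtain blowup for energy-supercritical systems. His solutions are discretely self-similar. No such symmetry is available here, because of the mass term and because the energy spent at each scale has to be summable.

Let us describe the solution. Its main part, the \emph{core}, is a wave packet of fixed mass and width $t^b$, where $b$ is slightly larger than $\frac{4}{4+d(p-1)}$. Between the times $2^k$ and $2^{k+1}$ it spreads along straight rays. At time $2^k$ it is transferred to other components of $u$, with a new phase which makes it spread more slowly. The excess momentum is given to a light incoming packet, the \emph{fuel}, which leaves as a rapidly spreading \emph{exhaust}. The changes of phase, and the energy for them, are supplied by fast packets called \emph{oscillators}, and the transfer is timed by two \emph{clocks}. All packets used at time $2^k$ have total mass $O(k^{-2})$. Since $p<1+\frac4d$, the quantity $t|u|^{p-1}$ grows like a power of $t$ in the core, so a small change of the potential suffices to drive the transfer.

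We arrange the packets in \S\ref{S:arr}, and in \S\S\ref{S:app}--\ref{S:pot} we obtain a solution up to a rapidly decreasing error. Gronwall's inequality cannot remove this error, since it loses a factor $\exp(t^c)$. Instead, in \S\S\ref{S:lin}--\ref{S:end} we absorb the error into a second change of the potential. This uses Nash's device \cite{Nash} of solving a linearized embedding problem algebraically.

\subsection{Notation}
We set
\[
\alpha:=\frac{d(p-1)}2\in(1,2),\qquad p_*:=2+\frac4d .
\]
We write $z=(t,x)$, $\lr z:=t+|x|$, $\Box:=\partial_t^2-\Delta$ and $Q(f,g):=f_tg_t-\nabla f\cdot\nabla g$. Spacetime indices are raised with the metric $\mathsf m=\operatorname{diag}(1,-1,\dots,-1)$. The standard basis of $\R^d$ is $e_1,\dots,e_d$. We identify $\R^n$ with $\C^{n/2}$, and $u\cdot u'$ is the real inner product. For a homogeneous function $G$, $\|G\|_{C^r}$ denotes the norm on the unit sphere. We fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

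The construction has stages $k\ge k_0$, and $k_0$ is chosen last. Constants $C$, including those implicit in $\lesssim$, never depend on $k$ or $k_0$. We write $o(1)$ for a quantity which tends to zero uniformly as $k_0\to\infty$.

\section{Fundamental tools}

\subsection{Strichartz estimates}
Let
\[
Kh(t):=\int_t^\infty\frac{\sin((t'-t)\sqrt{1-\Delta})}{\sqrt{1-\Delta}}\,h(t')\,dt'.
\]
Then $(\Box+1)Kh=h$, and $Kh(z)$ depends only on the values of $h$ in the future light cone of $z$. The following estimate is standard (see \cite{GV85b,KSV12,IIO,CGM}).

\begin{lem}[Strichartz estimate]\label{Str}
On any interval $[t_0,\infty)$,
\[
\|Kh\|_{L^\infty_tH^{1/2}_x}+\|\partial_tKh\|_{L^\infty_tH^{-1/2}_x}+\|Kh\|_{L^{p_*}_{t,x}}\lesssim\|h\|_{L^1_tH^{-1/2}_x+L^{p_*'}_{t,x}} .
\]
\end{lem}

Since $|\nabla^2F(u)|\lesssim1+|u|^{4/d}$, this also gives uniqueness for \eqref{NLKG} among functions which belong to $L^\infty_tL^2_x\cap L^{p_*}_{t,x}$ on bounded time intervals.

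\subsection{Beams}\label{S:beams}
Let $\mathcal J$ be the set of pairs $j=(\omega,\beta)$ given by
\[
\mathcal J:=\big(\{0,1,2\}^d\times\{0,e_1,\dots,e_d\}\big)\cup\{j_1,j_2\},\qquad j_1:=(0,2e_1),\quad j_2:=(0,3e_1).
\]
A \emph{beam} is specified by affine functions $X(t)\in\R^d$, $R(t)$, $\ell(t)$ with $R'>0$, a constant $\mathsf a>0$, and a profile $\Gamma$. It consists of one \emph{wave} for each $j\in\mathcal J$. Let $t_*$ be the zero of $R$, and put $x_*:=X(t_*)$, $\ell_*:=\ell(t_*)$. For $t>t_*$ we set
\[
y:=\frac{x-X}{R},\qquad y_j:=y-\frac\ell R\,\omega,\qquad \vv_j:=X'+\ell'\omega+R'y_j=\frac{x-x_*-\ell_*\omega}{t-t_*}.
\]
The \emph{rays} of the wave are the lines on which $y_j$ is constant, and $D:=\partial_t+\vv_j\cdot\nabla$ is the derivative along them. The leading phase and logarithmic amplitude are
\[
\theta_j^0:=-t_*-(t-t_*)\sqrt{1-|\vv_j|^2},\qquad a_j^0:=\log(\mathsf aR^{-d/2})-\Gamma(y_j)+\beta\cdot y_j .
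\]
We have $\theta_j^0=-t+S_j+O((t-t_*)|\vv_j|^4)$, where $S_j:=\frac12(t-t_*)|\vv_j|^2$ satisfies
\begin{equation}\label{HJ}
\nabla S_j=\vv_j,\qquad\nabla^2S_j=\frac{R'}{R}I,\qquad\partial_tS_j+\frac12|\nabla S_j|^2=0 .
\end{equation}
The many waves in a beam serve as labels: they will allow us to recover $z$ from the value of the solution at $z$.

Drop the index $j$ and put $\gamma:=(1-|\vv|^2)^{-1/2}$. Up to a constant, $-\theta^0$ is the proper time from the point $(t_*,x_*+\ell_*\omega)$. Hence
\[
Q(\theta^0,\theta^0)=1,\qquad Q(\theta^0,f)=-\gamma Df,\qquad\Box\theta^0+2Q(\theta^0,a^0)=0 .
\]
For a real function $V$, let
\[
H[\zeta]:=e^{-\zeta}(\Box+1+V)e^\zeta=\Box\zeta+Q(\zeta,\zeta)+1+V .
\]
If $m>0$ is a constant and
\begin{equation}\label{ansatz}
\zeta=a+i\theta,\qquad\theta=\theta^0+m\phi,\qquad e^{2a}=e^{2a^0}(1+\rho),
\end{equation}
the identities above give
\begin{equation}\label{Hform}
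\begin{aligned}
\Re H[\zeta]&=2\gamma mD\phi-m^2Q(\phi,\phi)+\Box a+Q(a,a)+V,\\
(1+\rho)\Im H[\zeta]&=-\gamma D\rho+mQ(\rho,\phi)+m(1+\rho)\big(\Box\phi+2Q(a^0,\phi)\big).
\end{aligned}
\end{equation}

\subsection{Useful lemmas}

\begin{lem}\label{lem:match}
Let $J\ge1$ and $f\in C^\infty(\R_\tau\times\R^d_\xi)$. There are smooth functions $h_1,\dots,h_J$, linear in $f$, such that
\[
f(\tau,\xi)-\sum_{l=1}^Jh_l(\xi-l\tau e_1)=O(\tau^J).
\]
The left side vanishes if $f$ is a polynomial of degree less than $J$. On a ball $|\xi|\le\varrho$ with $\varrho\ge1$, we have $\|h_l\|_{C^N}\lesssim_N\varrho^J\sum_{i<J}\|\partial_\tau^if(0)\|_{C^N}$.
\end{lem}

\begin{proof}
Let $I$ denote integration in $\xi_1$ from $0$. Solve the Vandermonde system $\sum_l(-l)^ih_l=I^i\partial_\tau^if(0,\cdot)$, $0\le i<J$. If $f$ is a polynomial of degree less than $J$, so is each $h_l$, and the remainder must vanish.
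\end{proof}

We also need to solve divergence equations with control of the support (compare Isett and Oh \cite{IO16}). Fix $z_*=(t_*,x_*)$ and put $Z:=z-z_*$. For a smooth function $h$ which vanishes for large $t$, define on $t>t_*$
\[
\mathcal I_ch(z):=-\int_1^\infty h(z_*+\lambda Z)\lambda^{c-1}d\lambda .
\]

\begin{lem}\label{lem:div}
We have $\partial_\mu(Z^\mu\mathcal I_{d+1}h)=h$. If $Y^\nu:=\mathcal I_{d+2}h^\nu$, then the symmetric tensor
\[
\pi^{\mu\nu}:=Z^\mu Y^\nu+Y^\mu Z^\nu-Z^\mu Z^\nu\,\mathcal I_{d+2}(\partial_\kappa Y^\kappa)
\]
satisfies $\partial_\mu\pi^{\mu\nu}=h^\nu$.
\end{lem}

\begin{proof}
Use $(Z^\mu\partial_\mu+c)\mathcal I_ch=h$ and $\partial_\mu Z^\nu=\delta^\nu_\mu$.
\end{proof}

\section{Arrangement of the beams}\label{S:arr}

Since $1<\alpha<2$, we can fix $\eta>0$ so small that
\[
b:=\frac{2+\eta}{2+\alpha}<b_0,\qquad100\eta\le\min\{\alpha-1,\,2b-1,\,1-b\}.
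\]
We also fix $\mathsf a_0\in(0,1)$ and put $J:=r+2$. The parameters of stage $k$ are
\[
T:=2^k,\quad L:=T^b,\quad v:=\frac LT,\quad m:=vL,\quad\delta:=T^{-\eta},\quad U:=\frac v{\delta^2},\quad M:=k^{2d+3}.
\]
They satisfy
\begin{equation}\label{param}
L^{-\alpha}=\delta v^2,\qquad v\le\delta^{100},\qquad m=Tv^2\ge\delta^{-100}.
\end{equation}
We work in $t\ge t_0:=\frac34\,2^{k_0}$. Near $(T,0)$ we use the variables
\[
\tau:=\frac{t-T}{\delta^2T}=\frac{U(t-T)}L,\qquad\xi:=\frac xL .
\]
The $k$-th \emph{window} is $\{|\tau|\le1\}$, and the $k$-th \emph{box} is $\mathcal B_k:=\{|\tau|\le3,\ |\xi|\le k^2/2\}$.

\subsection{The beams of one stage}
The core has the profile $\Gamma=|y|^2$. The other beams of stage $k$ have the profile
\[
\Gamma(y)=|y|^2+\Gamma_0(|y|-k^2),\qquad|y|<k^2+2,
\]
where $\Gamma_0$ is smooth and nondecreasing, vanishes on $(-\infty,0]$, and equals $1/(2-\cdot)$ on $[1,2)$. Each beam has a lifetime, and a \emph{speed} $l$ measured in units of $U$.

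\begin{itemize}
\item The \emph{core} $C_k$, $k\ge k_0-1$, lives on $[T,2T]$ and has speed $0$. Here $X=0$, $\mathsf a=\mathsf a_0$, and
\[
R(2^i)=2^{ib},\qquad\ell(2^i)=(2+(-1)^i)2^{ib}\qquad(i=k,k+1).
\]
From $C_{k-1}$ to $C_k$, the slope $R'$ drops by $c_*v$, where $c_*:=(2^{1-b}-1)(2^b-1)>0$.

\item The \emph{fuel} lives on $[t_0,T]$ and the \emph{exhaust} on $[T,\infty)$. Both have speed $l=M^{-2}$, and
\[
X=lU(t-T)e_1,\qquad\ell=(2+(-1)^k)L,\qquad\mathsf a^2=\mathsf a_0^2/M,\qquad R(T)=L .
\]
The slope $R'$ is $v/2$ for the fuel and $v/2+Mc_*v$ for the exhaust.

\item Let $l\in\{1,\dots,J\}$ and $\mathsf q(x)=\frac{q_2}{2T}|x|^2+q_1\cdot x+q_0$, with $|q_2|\le\frac14$ and $|q_1|\le k^Cv$. The \emph{auxiliary beam} $O(l,\mathsf q)$ lives on $[t_0,\infty)$, has speed $l$, and
\begin{gather*}
X=(t-T)(lUe_1+q_1),\qquad\ell=k^2L,\qquad\mathsf a=1/k,\\
R=k^2L\big(1+(\tfrac12+q_2)(t-T)/T\big).
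\end{gather*}
We add a constant to $\theta^0_{j_1}$ and $S_{j_1}$ so that $S_{j_1}(T,\cdot)$ exceeds the same function for $O(l,0)$ by exactly $\mathsf q$.
\end{itemize}

At time $T$ we shall switch from $C_{k-1}$ to $C_k$, and from the fuel to the exhaust. Superscripts $-$ and $+$ refer to the beams before and after a switch. Let $\mathsf q_j$ and $\mathsf q_j'$ be the polynomials $(S_j^+-S_j^-)(T,\cdot)$ for these two switches. By \eqref{HJ}, their Hessians are $-c_*I/T$ and $Mc_*I/T$. Let $\mathsf p_1,\dots,\mathsf p_J$ be the Lagrange polynomials for the nodes $1,\dots,J$. The \emph{oscillators} of stage $k$ are
\begin{gather*}
O_l:=O(l,0),\qquad O_{jl}:=O\big(l,M^{-1}\mathsf p_l(0)\mathsf q_j\big),\\
O'_{jl}:=O\big(l,\mathsf p_l(M^{-2})\mathsf q_j'+M\mathsf p_l(0)\mathsf q_j\big),
\end{gather*}
where $1\le l\le J$ and $j\in\mathcal J$. In each case $q_2=O(1/M)$. The \emph{clocks} are two further copies of $O(1,0)$ and $O(2,0)$. By an \emph{oscillator wave} we mean the wave $j_1$ of an oscillator, and by a \emph{clock wave} one of the waves $j_1,j_2$ of a clock.

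The target $\R^n$ is the orthogonal sum of copies of $(\C^2)^{\mathcal J}$, called \emph{slots}. The cores use two slots, according to the parity of $k$. There is one slot for all fuels, one for all exhausts, and one for each kind of oscillator or clock. Thus $n$ depends only on $d$ and $r$. The wave $j$ of a beam of stage $k$ is placed in the $j$-th factor $\C^2$ of its slot, along
\[
\mathbf e_k:=(\cos\tfrac1k,\sin\tfrac1k).
\]
The \emph{coordinate} of $u\in\R^n$ for this wave is the complex coefficient of $u$ along that vector.

\subsection{Tubes and symbols}
Let $\kappa$ be a fixed smooth function of $\tau$ which rises from $0$ to $1$ in $|\tau|\le\frac12$. At each switch we replace $R$ by $(1-\kappa)R^-+\kappa R^+$, and likewise $\ell$. We define $y$, $y_j$, $a_j^0$, the rays and $D$ by means of these smoothed functions. The waves $j$ of all the cores then form a single wave, as do the waves $j$ of the fuel and exhaust of one stage. We call these the \emph{switched waves}.

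On the core, we put $\ts:=t$ and use the parameters of the stage for which $T$ is nearest to $t$. On the other beams of stage $k$, we put $\ts:=t+T$. In both cases,
\[
s:=\ts/T,\qquad\eps:=\ts^{-\eta}=\delta s^{-\eta}.
\]
The \emph{tube} of a wave is $\{\Gamma(y_j)\le9\log^2\ts\}$. A ray which enters the tube stays in it. All waves of a beam $P$ will be multiplied by the cutoff
\[
\chi_P:=\chi\big(\Gamma(y)/\log^2\ts\big).
\]
For a function on a tube, we write $f=\Oh(\mu)$ if
\[
\big|(\delta^2\ts)^i(v\ts)^{|\nu|}\partial_t^i\partial_x^\nu f\big|\le C_{i,\nu}\,\mu\,(\log\ts)^{C_{i,\nu}}\qquad\text{for all }i,\nu .
\]
On a box, this says that each derivative in $(\tau,\xi)$ is bounded by $\mu k^C$. Since $v\ts\lesssim R\le k^Cv\ts$, the functions $y_j$, $a_j^0$, $\chi_P$ are $\Oh(1)$, and $\vv_j=\Oh(U)$.

\begin{lem}\label{lem:geom}
The following hold if $k_0$ is large.
\begin{enumerate}[label=\rm(\roman*)]
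\item Outside the core, tubes of different stages which use the same slot are disjoint. Where any two tubes meet, their values of $T$ differ by a factor at most $k^C$, so they define the same classes $\Oh$. The box $\mathcal B_k$ meets only the core and the tubes of stage $k$.
\item On every tube, $\ts^{1/2}\le\lr z\le2\ts$.
\item The set $\{\Gamma(y)\le4\log^2\ts\}$ lies in the tubes of all waves of the beam, and on it
\[
a_j^0=\log(\mathsf aR^{-d/2})-\Gamma(y)+O(1+|y|).
\]
\end{enumerate}
\end{lem}

\begin{proof}
On a tube of stage $k$ and speed $l>0$, we have $|x-lU(t-T)e_1|\le k^Cv\ts$. Hence
\begin{equation}\label{position}
x_1=lUf,\qquad|f-(t-T)|\le\delta\ts .
\end{equation}
This gives (ii), which is clear for the core. It also shows that the tube meets $\{|x|\le Ct^b\log^2t\}$ only when $|t-T|\le T/10$. This set contains the core and the boxes.

Suppose that a point of the tube lies also in a tube of stage $k'>k$, so that $lUf=l'U'f'$. If $f,f'\le0$, then $|f'|\ge(1-o(1))|f|T'/T$. If $f,f'\ge0$, then $f'\le(1+o(1))f$. Now $U'/U=(T'/T)^{-c}$ with $c=1-b-2\eta\in(0,1)$. Therefore
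\[
(T'/T)^{1-c}\le(1+o(1))\,l/l'\quad\text{or}\quad(T'/T)^c\le(1+o(1))\,l'/l .
\]
It follows that $T'/T\le k^C$. Within one slot, $l'/l$ is $1$ or $(k/k')^{4d+6}$, and both alternatives are impossible. This proves (i).

For (iii), we note that $|y_j-y|\lesssim1/s$. If $|y|\le k^2-C$, only the quadratic part of $\Gamma$ is involved. Otherwise $\log\ts\ge k^2/3$, so $s\ge\ts^{1/2}$, and the term $\Gamma_0$ changes by $o(1)$ from $y$ to $y_j$.
\end{proof}

\section{Approximate solutions}\label{S:app}

\subsection{The equations for the corrections}
To each wave we attach real \emph{corrections} $\phi,\rho$ on its tube, and we define $\zeta$ by \eqref{ansatz}. For the core, it is $m\phi$ that is a single smooth function across the stages. The approximate solution $\wu$ is the sum of the waves $\chi_Pe^\zeta$, each placed as described above, with the following modification for switched waves in a window.

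Write $\theta[O]$ for the full phase of the oscillator wave of $O$. To the waves $j$ of the core and of the fuel we assign, respectively, the phase shifts
\begin{equation}\label{Psi}
\Psi_j:=M\sum_l\big(\theta[O_{jl}]-\theta[O_l]\big),\qquad\Psi_j':=-M\Psi_j+\sum_l\big(\theta[O_{jl}']-\theta[O_l]\big).
\end{equation}
With superscripts for the two clocks, we put
\begin{equation}\label{sigma}
\mathsf T:=k^2\big(a^{(1)}_{j_2}-a^{(1)}_{j_1}-a^{(2)}_{j_2}+a^{(2)}_{j_1}\big),\qquad\sigma:=\Sigma(k^B\mathsf T).
\end{equation}
Here $\Sigma$ is smooth and increases from $0$ to $\frac\pi2$ in $[-1,1]$, and the constant $B\ge1$ will be chosen in \S\ref{S:pot}. If the corrections vanish, then $\mathsf T=k^2U(t-T)/R(t)$, which is $\tau+\Oh(\delta^2)$ on $\mathcal B_k$. We denote the corresponding value of $\sigma$ by $\sigma^0(t)$.

Consider a switched wave in the $k$-th window, with phase shift $\Psi$. This part of its tube lies in $\mathcal B_k$. We define $a$ by \eqref{ansatz} and set
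\begin{gather*}
\psi:=(\Psi-\theta^{0,+}+\theta^{0,-})/m,\qquad\phi^-:=\phi-\kappa\psi,\qquad\phi^+:=\phi^-+\psi,\\
\theta^\pm:=\theta^{0,\pm}+m\phi^\pm,\qquad\zeta^\pm:=a+i\theta^\pm,
\end{gather*}
so that $\theta^+-\theta^-=\Psi$. The coordinates of $\wu$ for the old and the new beam are
\begin{equation}\label{switch}
u^-=\chi_P\cos\sigma\,e^{\zeta^-},\qquad u^+=\chi_P\sin\sigma\,e^{\zeta^+}.
\end{equation}

We call the corrections \emph{admissible} if $\phi=\Oh(\delta)$, $\rho=\Oh(1)$, $|\rho|\le\frac12$, and $|\mathsf T-\tau|\le\frac14$ on the boxes. Then $\wu$ is smooth, and by Lemma \ref{lem:geom}, $|\wu|^2$ is the sum of $\chi_P^2e^{2a}$ over all waves. On each tube we use in $H$ the truncated potential
\[
V:=|\wu|^{p-1}\chi\big(-\log|\wu|/\log^{3/2}\ts\big).
\]
Where $0<\chi_P<1$, we have $e^{2a}\le\exp(-\log^2\ts)$, whereas $|\wu|^2\ge\exp(-4\log^{3/2}\ts)$ on $\supp V$. Hence $\log|\wu|=\Oh(1)$ on $\supp V$, and \eqref{param} gives
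\begin{equation}\label{Vbound}
V=\Oh\big((v\ts)^{-\alpha}\big)=\Oh(\delta v^2s^{-\alpha}).
\end{equation}
For the same reason, if all $\rho$ change by $\Oh(\eps^N)$, then $V$ changes by $\Oh(\delta v^2s^{-\alpha}\eps^N)$.

For a switched wave in a window, let
\[
\mathcal R^-:=e^{-\zeta^-}(\Box+1+V)(\cos\sigma\,e^{\zeta^-}),\qquad\mathcal R^+:=e^{-\zeta^+}(\Box+1+V)(\sin\sigma\,e^{\zeta^+}).
\]
We impose $\cos\sigma\,\mathcal R^-+\sin\sigma\,\mathcal R^+=0$, that is,
\begin{equation}\label{eq:sw}
\cos^2\sigma\,H[\zeta^-]+\sin^2\sigma\,H[\zeta^+]+i\sin2\sigma\,Q(\sigma,\Psi)-Q(\sigma,\sigma)=0 .
\end{equation}
The other combination $\lambda:=\cos\sigma\,\mathcal R^+-\sin\sigma\,\mathcal R^-$ is the force which the potential will have to exert. A computation gives
\begin{equation}\label{lambda}
\begin{aligned}
\Re\lambda&=\tfrac12\sin2\sigma\big(Q(\theta^-,\theta^-)-Q(\theta^+,\theta^+)\big)+2Q(\sigma,a)+\Box\sigma,\\
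\Im\lambda&=\tfrac12\sin2\sigma\big(\Box\Psi+2Q(\Psi,a)\big)+2\sin^2\sigma\,Q(\sigma,\theta^-)+2\cos^2\sigma\,Q(\sigma,\theta^+).
\end{aligned}
\end{equation}
For an oscillator or clock wave $\zeta_o=a_o+i\theta_o$, we include the reaction to this force:
\begin{equation}\label{eq:aux}
H[\zeta_o]=-e^{-2a_o}\sum_{\rm sw}\chi_P^2e^{2a}\Big(\Re\lambda\,\frac{\partial\sigma}{\partial a_o}+\frac i2\sin2\sigma\,\Im\lambda\,\frac{\partial\Psi}{\partial\theta_o}\Big).
\end{equation}
The sum is over the waves switched in the window of the same stage, and the partial derivatives refer to \eqref{Psi} and \eqref{sigma}. For all remaining waves, and for switched waves outside the windows, we impose
\begin{equation}\label{eq:free}
H[\zeta]=0 .
\end{equation}

The exchange in \eqref{eq:aux} changes the densities of the oscillator waves at leading order. For such a wave, let $\rho^0$ be the solution of
\begin{equation}\label{rho0}
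D\rho^0=-e^{-2a_o^0}\,\partial_t(\sin^2\sigma^0)\sum_{\rm sw}\chi_P^2e^{2a^0}\frac{\partial\Psi}{\partial\theta_o}
\end{equation}
which vanishes after the window. For the other waves, put $\rho^0:=0$.

\begin{lem}\label{lem:lead}
\begin{enumerate}[label=\rm(\roman*)]
\item We have $\rho^0=\Oh(1)$ and $|\rho^0|\lesssim1/k$. The bounds on the spatial derivatives of $\rho^0$ do not depend on $B$.
\item For each switched wave there is a polynomial $\mathsf P(\tau,\xi)$ of degree at most $3$, with coefficients $O(k^C)$, such that
\[
\psi=\delta^2\mathsf P+\sum_o\frac{\partial\Psi}{\partial\theta_o}\phi_o+\Oh(\delta^4),
\]
where the last term does not depend on the corrections.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathsf n_j$ and $\mathsf n_j'$ be the values of $\chi_P^2e^{2a^0}$ for the waves $j$ of the core and of the fuel. In the window, their variables $y_j$ differ by $O(M^{-2})$. Thus
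\[
\mathsf n_j'\lesssim M^{-1}L^{-d},\qquad|M\mathsf n_j-M^2\mathsf n_j'|\lesssim M^{-1}L^{-d}.
\]
By \eqref{Psi}, the sum in \eqref{rho0} is therefore $O(M^{-1}L^{-d})$. On $\mathcal B_k$ we have $e^{2a_o^0}\sim k^{-2-2d}L^{-d}$. Since $\sin^2\sigma^0$ depends only on $t$ and has total variation $1$, we obtain (i).

For a wave of speed $l$, put $\widetilde S:=S(T,\cdot)-lUx_1$ and $x^l:=x-lU(t-T)e_1$. Then $\nabla\widetilde S=\Oh(v)$. By \eqref{HJ}, Galilean invariance, and $TU^4\le m\delta^4$, we have on $\mathcal B_k$
\[
\theta^0=-t+lUx_1-\tfrac12l^2U^2(t-T)+\widetilde S(x^l)-\tfrac12(t-T)|\nabla\widetilde S(x^l)|^2+\Oh(m\delta^4).
\]
The first three terms cancel in differences of waves with the same speed. The terms $\widetilde S(x^l)$ cancel in $\psi$ by the choice of the oscillators, because $\sum_l\mathsf p_l(l_0)\mathsf q(x^l)=\mathsf q(x^{l_0})$ for every quadratic $\mathsf q$ and every $l_0\in\R$. The fifth term gives $m\delta^2\mathsf P$.
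\end{proof}

\subsection{Solution to infinite order}

\begin{prop}\label{prop:formal}
For large $k_0$ there are admissible corrections with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item We have $\rho=\rho^0+\Oh(\eps)$ for all waves, and $\phi=\Oh(\eps)$ for all but the oscillator waves.
\item The equations \eqref{eq:sw}, \eqref{eq:aux}, \eqref{eq:free} hold with errors $\Oh(\ts^{-N})$ for every $N$.
\item For each switched wave, in the part $\Gamma(y)\le4\log^2\ts$ of a window,
\[
\lambda=\delta v^2\big(\sin2\sigma\,\mathsf E(\tau,\xi)+\Oh(\delta)\big).
\]
Here $|\partial_{\tau,\xi}^\nu\mathsf E|\lesssim k^{C_1}|\tau|^{J-1-|\nu|}$ for $|\nu|\le r$, with $C_1$ independent of $B$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: triangular structure.} Let $\varpi:=\delta^{-2}$ in the window of the stage to which the wave belongs (in all windows for the core), and $\varpi:=1$ elsewhere. An \emph{error of order $N$} is a function of class $\Oh(\varpi\eps^N)$. An \emph{increment of order $N\ge1$} of the corrections is one of class $\Oh(\eps^N)$. When $N\le3$, we also allow increments $\Oh(\delta^N)$ in the $\phi$ of oscillator waves. We divide the unknowns into four classes:
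\begin{center}
\begin{tabular}{rlrl}
(I)&$\phi$ of oscillator waves,&(II)&all other $\phi$,\\
(III)&$\rho$ of non-oscillator waves,&(IV)&$\rho$ of oscillator waves.
\end{tabular}
\end{center}
We claim that the system consists of one equation $\ts D\Phi=\mathcal F_\Phi$ for each unknown $\Phi$, with the following property.
\begin{itemize}
\item[($*$)] An increment of order $N$ between admissible corrections changes $\mathcal F_\Phi$ by an error of order $N$. If the increment vanishes in the classes preceding that of $\Phi$, the change is an error of order $N+1$.
\end{itemize}

By \eqref{Hform}, the equation \eqref{eq:free} reads
\begin{align}
\ts D\phi&=\frac{\ts m}{2\gamma}\Big(Q(\phi,\phi)-\frac{\Box a+Q(a,a)}{m^2}\Big)-\frac{\ts V}{2\gamma m},\label{eq:phi}\\
\ts D\rho&=\frac{\ts m}\gamma\Big(Q(\rho,\phi)+(1+\rho)\big(\Box\phi+2Q(a^0,\phi)\big)\Big).\label{eq:rho}
\end{align}
Since $\ts m=(v\ts)^2/s$ and $v\le\delta^2$, each of $\ts mQ$ and $\ts m\Box$ contributes a factor $s^{-1}$ in the classes $\Oh$. Hence, by \eqref{Vbound}, increments enter the three terms of \eqref{eq:phi} with the factors $\delta s^{-1}$, $m^{-2}s^{-1}$ and $\delta s^{1-\alpha}$, all of which are $\lesssim\eps$. In \eqref{eq:rho}, an increment of $\phi$ has the factor $s^{-1}$, and one of $\rho$ has the factor $\delta s^{-1}$. The exceptional increments cause no loss, because $\delta^Ns^{-1}\lesssim\eps^N$ for $N\le4$. This proves ($*$) for \eqref{eq:free}.

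In a window, let dots denote terms which are $\Oh(1)$ and change by $\Oh(\delta^N)$ under increments of order $N$. Such a change is an error of order $N+2$. We have $\gamma^\pm=1+\Oh(U^2)$, $a^0=a^{0,\pm}+\Oh(\delta^2)$, and $D=D^\pm+\Oh(v)\cdot\nabla$. So \eqref{eq:sw} becomes
\begin{equation}\label{eq:sw2}
\ts D\phi=\ts\kappa_t\psi+(\kappa-\sin^2\sigma)\,\ts D\psi+\cdots,\qquad\ts D\rho=\cdots,
\end{equation}
and \eqref{lambda} gives
\[
v^{-2}\Re\lambda=\sin2\sigma\,TD\psi+\cdots,\qquad T\Im\lambda=-2TD\sigma+\cdots .
\]
The function $\psi$ depends only on class (I), and $TD\psi=\Oh(\varpi\delta)$. The function $\sigma$ depends only on class (III). This proves ($*$) for \eqref{eq:sw2}.

For a clock wave, \eqref{eq:aux} adds to \eqref{eq:phi} the terms $v^{-2}\Re\lambda$, with coefficients $\Oh(1)$ which depend smoothly on the functions $\rho$. So ($*$) follows in the same way. For an oscillator wave, \eqref{eq:aux} adds to \eqref{eq:rho} the term
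\[
\frac{\ts}{2\gamma}e^{-2a_o^0}\sum_{\rm sw}\chi_P^2e^{2a}\sin2\sigma\,\Im\lambda\,\frac{\partial\Psi}{\partial\theta_o}.
\]
This changes by an error of order $N$ and does not involve class (IV). The claim follows.

\emph{Step 2: transport.} For an error $f$ of order $N\ge1$, the equation $\ts D\Phi=f$ has a solution $\Phi=\Oh(\eps^N)$. Indeed, we integrate along the rays from $t=\infty$. The integral of $\varpi/\ts$ over a window is bounded, $\partial_{y_j}$ commutes with $D$, and time derivatives are estimated from the equation.

The phases of the core need one more remark, because $m$ grows with the stage. Their equation is $tD(m\phi)=\Oh(\varpi t^{2b-1-N\eta})$. If the exponent is negative, we integrate from $\infty$. Otherwise we extend the right side from the ball $|y_j|\le3\log t$ to all $y_j$ with the same bounds, by rescaling a Seeley extension operator \cite{See64}, and integrate from $t_0$. In either case $\phi=\Oh(\eps^N)$.

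\emph{Step 3: the starting point.} Let $V^0$ be the potential for $\rho=\rho^0$. For each switched wave, let $\phi^*=\Oh(\eps)$ be the solution of $D(m\phi^*)=-V^0/2$ given by Step 2. At a switch, put
\[
\mathsf g(\xi):=\delta^{-1}T\,(\vv^+-\vv^-)\cdot\nabla\phi^*\big|_{t=T}=\Oh(1),
\]
and extend $\mathsf g$ to $\R^d$ with the same bounds. By Lemma \ref{lem:lead} (i), these bounds do not depend on $B$.

We choose functions $h_o(\xi)=\Oh(\delta^2)$, one for each oscillator wave $o$ of speed $l_o$, such that for each switched wave, of speed $l$,
\begin{equation}\label{tuning}
\delta^2\mathsf P+\sum_o\frac{\partial\Psi}{\partial\theta_o}h_o(\xi-l_o\tau e_1)=\delta^3\big(\mathsf E_0-\tau\mathsf g(\xi-l\tau e_1)\big),\qquad\mathsf E_0=O(\tau^J).
\end{equation}
To do so, take $h_o=0$ for $O_l$. Then use Lemma \ref{lem:match} to choose $h_o$ first for $O_{jl}$ and afterwards for $O_{jl}'$. Since $J>3$, the polynomial $\mathsf P$ is matched exactly. Thus $\mathsf E_0$ comes only from $\mathsf g$, and $\mathsf E_0=\Oh(1)$ with bounds independent of $B$.

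We start from $\rho=\rho^0$, with $\phi_o=\chi(|y|)h_o(k^2y)$ for oscillator waves and $\phi=0$ for the others. By Step 1 and \eqref{rho0}, all equations then hold up to errors of order $1$.

\emph{Step 4: iteration.} Suppose that the errors are of order $N$. We remove those of class (I) by Step 2, then the resulting errors of class (II), and so on. By ($*$), all errors are of order $N+1$ after these four steps.

We make two special choices. First, for $N\le3$, we subtract from each increment $\Phi(t,y)$ of class (I) the function $\chi(|y|)\Phi(T,y)$. This function is $\Oh(\delta^N)$ and constant on rays. The increment then vanishes for $t=T$, $|y|\le1$. In particular $\psi=\Oh(\delta^2)$ after the first increment of class (I), since the error removed by that increment is $\Oh(\eps)$. At that point the error in the phase equation of a switched wave is $\ts V^0/2m$, up to order $2$. Second, we therefore take $\phi^*$ as the first increment of this phase.

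We sum the increments by Borel's method. For $N\ge5$, multiply the increments of order $N$ by $1-\chi(\ts/t_N)$. Take $t_N$ so large that their normalized derivatives up to order $N$ are at most $2^{-N}\eps^{N-1}$. This alters the errors only for bounded $\ts$, so it does not affect their order, and it keeps the corrections admissible. The series converges, its tails have arbitrarily high order, and ($*$) gives (i) and (ii).

\emph{Step 5: proof of} (iii). The rays of an oscillator wave which meet $\mathcal B_k$ have $|y|\le1$, and there $\phi_o(T)=h_o+\Oh(\delta^4)$. Integrating \eqref{eq:phi}, we get on $\mathcal B_k$
\[
\phi_o=h_o(\xi-l_o\tau e_1)-\frac1{2m}\int_T^t|\wu|^{p-1}\big(t',x-l_oU(t-t')e_1\big)dt'+\Oh(\delta^4).
\]
The integral depends only on the speed, so it cancels in \eqref{Psi}. By Lemma \ref{lem:lead} (ii) and \eqref{tuning},
\[
\psi=\delta^3\big(\mathsf E_0-\tau\mathsf g(\xi-l\tau e_1)\big)+\Oh(\delta^4).
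\]
Moreover $\phi^-=\phi^*+\Oh(\delta^2)$ and $TD\phi^*=\Oh(\delta)$, so that
\[
T(\vv^+-\vv^-)\cdot\nabla\phi^-=\delta\,\mathsf g(\xi-l\tau e_1)+\Oh(\delta^2).
\]
Since $TD^+=\delta^{-2}(\partial_\tau+l\partial_{\xi_1})+\Oh(1)\cdot\nabla_\xi$, we conclude that
\begin{align*}
Q(\theta^-,\theta^-)-Q(\theta^+,\theta^+)&=2m\big(D^+\psi+(\vv^+-\vv^-)\cdot\nabla\phi^-\big)+\Oh(\delta^2v^2)\\
&=2\delta v^2(\partial_\tau+l\partial_{\xi_1})\mathsf E_0+\Oh(\delta^2v^2).
\end{align*}
All other terms in \eqref{lambda} are $\Oh(\delta^{-2}T^{-1})$, hence $\Oh(\delta^2v^2)$ by \eqref{param}. This proves (iii) with $\mathsf E:=(\partial_\tau+l\partial_{\xi_1})\mathsf E_0$.
\end{proof}

\section{The switching potential}\label{S:pot}

We now realize the forces in \S\ref{S:app} as the gradient of a small potential.

\begin{prop}\label{prop:G}
If $B$ and then $k_0$ are large, there is a potential $F_1$, homogeneous of degree $p+1$, with $\|F_1-F_0\|_{C^r}=o(1)$, such that
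\[
\mathsf r:=\Box\wu+\wu+\nabla F_1(\wu)
\]
satisfies $|\mathsf r|\lesssim_N\lr z^{-N}$ for every $N$. On a region $|\wu|\ge\lr z^{-C}$, all derivatives of $\mathsf r$ obey the same bounds, and $\nabla^2F_1(\wu)$ is smooth with polynomially bounded derivatives. The vector $\nabla(F_1-F_0)(\wu)$ is a combination of the directions of oscillator waves, clock waves, and switched waves in their windows.
\end{prop}

\begin{proof}
For $u\in\R^n$, interpret $a$ and $\theta$ in \eqref{Psi} and \eqref{sigma} as the logarithm of the modulus and the argument of the corresponding coordinates of $u$. As $M$ is an integer, $e^{i\Psi}$, $\mathsf T$ and $\sigma$ become smooth functions of degree $0$ wherever these coordinates do not vanish. Using the first clock, we also define
\[
\mathsf X:=k^2\big(a^{(1)}_{(0,e_i)}-a^{(1)}_{(0,0)}\big)_{1\le i\le d}+\mathsf Te_1 .
\]
Wherever both clocks of stage $k$ are nonzero, Proposition \ref{prop:formal} (i) gives
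\begin{equation}\label{clock}
(\mathsf T,\mathsf X)(\wu)=\frac{k^2}{R(t)}\big(U(t-T),x\big)+\Oh(\eps),
\end{equation}
where $R$ is the width of the clocks. On $\mathcal B_k$ this equals $(\tau,\xi)+\Oh(\delta)$, and so it is a diffeomorphism. Hence, for each wave switched at time $T$, there is $\Lambda\in C_c^\infty(\R^{1+d})$, supported in $|\mathsf T|\le k^{-B}$, $|\mathsf X|\lesssim k$, with
\[
\Lambda\big((\mathsf T,\mathsf X)(\wu)\big)=\chi\Big(\frac{\Gamma(y)}{2\log^2\ts}\Big)\lambda\,|\wu|^{1-p}\quad\text{on }\mathcal B_k .
\]

On $\mathcal B_k$, each coordinate of an auxiliary beam of stage $k$ has modulus $\gtrsim k^{-d-1}|\wu|$. Let $\chi_k$ be a smooth function of degree $0$, with derivatives $O(k^C)$ on the sphere, which equals $1$ near $\wu(\mathcal B_k)$. We take it supported where these coordinates have modulus at least $k^{-d-2}|u|$, and where, in both clock slots, the factor with index $j_1$ makes an angle less than $k^{-3}$ with $\C\mathbf e_k$. For a switched wave with old and new coordinates $u^\mp$, put
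\[
u^\parallel:=\cos\sigma\,u^-+\sin\sigma\,e^{-i\Psi}u^+,\qquad u^\perp:=-\sin\sigma\,u^-+\cos\sigma\,e^{-i\Psi}u^+ .
\]
We define
\[
G_k(u):=-\chi_k(u)|u|^{p-1}\sum_{\rm sw}\Re\big(\Lambda(\mathsf T,\mathsf X)\,u^\parallel\,\overline{u^\perp}\big),\qquad F_1:=F_0+\sum_{k\ge k_0}G_k .
\]

We first estimate $G_k$. Up to $\Oh(\delta)$, we may replace $\lambda|\wu|^{1-p}$ by $(\delta v^2/V^0)\sin2\sigma^0\,\mathsf E$. On $\mathcal B_k$, the derivatives of order $i\le r$ of $\delta v^2/V^0$ and of $\sigma^0$ are $O(k^{C_2+Bi})$, with $C_2$ independent of $B$. The same holds on $\supp\chi_k$ for the explicit functions of $u$ in $G_k$. The derivatives of order $i$ of $\mathsf E$ are $O(k^{C_1-B(J-1-i)})$ where $\sin2\sigma^0\neq0$. As $J-1-r=1$, the chain rule yields
\[
\|G_k\|_{C^r}\lesssim k^{C_3-B}+k^C\delta,
\]
with $C_3$ independent of $B$. We fix $B:=C_3+2$. Then the series converges in $C^r$, and its sum is $o(1)$.

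Next we compute $\nabla G_k(\wu)$. If $0\ne\wu(z)\in\supp G_k$, the angle condition shows that the clocks at $z$ are those of stage $k$. Then \eqref{clock} gives $z\in\mathcal B_k$. There, \eqref{switch} shows that $u^\perp=0$ and $u^\parallel=\chi_Pe^{\zeta^-}$. Thus only the derivative of $u^\perp$ contributes, and it equals
\[
du^\perp=-\sin\sigma\,du^-+\cos\sigma\,e^{-i\Psi}du^+-u^\parallel\big(d\sigma+\tfrac i2\sin2\sigma\,d\Psi\big).
\]
Consequently,
\begin{align*}
-dG_k(\wu)=\sum_{\rm sw}\Big\{&\chi_P\Re\big(-\lambda\sin\sigma\,e^{\zeta^-}\overline{du^-}+\lambda\cos\sigma\,e^{\zeta^+}\overline{du^+}\big)\\
&-\chi_P^2e^{2a}\big(\Re\lambda\,d\sigma+\tfrac12\sin2\sigma\,\Im\lambda\,d\Psi\big)\Big\}.
\end{align*}
The equation \eqref{eq:sw} says that $\mathcal R^-=-\lambda\sin\sigma$ and $\mathcal R^+=\lambda\cos\sigma$. The gradients of $a_o$ and $\theta_o$ are $e^{-2a_o}e^{\zeta_o}$ and $ie^{-2a_o}e^{\zeta_o}$. So the first line is the force in the equations of the switched waves, and the second is the force in \eqref{eq:aux}.

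It follows that $\mathsf r$ consists of the errors in Proposition \ref{prop:formal} (ii), the commutators of $\Box$ with the cutoffs $\chi_P$, and the terms containing $|\wu|^{p-1}-V$. All of these decrease faster than any power of $\ts$. The first two do so with all derivatives, and the third vanishes where $|\wu|\ge\lr z^{-C}$, by Lemma \ref{lem:geom} (ii). Finally, $\nabla^2G_k(\wu)$ is smooth and supported in $\mathcal B_k$, which gives the assertion on $\nabla^2F_1(\wu)$.
\end{proof}

\section{Absorbing errors into the potential}\label{S:lin}

Let
\[
W:=\nabla^2F_1(\wu),\qquad\mathcal L:=\Box+1+W .
\]
We call an $\R^n$-valued function $g$ \emph{normal} if $g\cdot\wu=g\cdot\partial_\mu\wu=0$ for all $\mu$. In this section we show that, where $W$ is not small, the linearized equation can be solved modulo normal functions, and that normal functions are gradients of potentials.

Let $A$ be a large constant. Here we regard each core, fuel and exhaust as a separate beam. For a beam $P$ of stage $k$, let $\Omega_P$ be the set where $t$ is in the lifetime of $P$ and
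\[
t_0<t<3T^A,\qquad|y|^2<3Ak,\qquad|\tau|>\tfrac54 .
\]
Here and below, a condition on $\tau$ is imposed only at those ends of the lifetime where $P$ is switched, with the variable $\tau$ of that switch. On $\Omega_P$, all coordinates of $P$ have modulus at least $T^{-C}$, and $T^{1/2}\le\lr z\le T^{A+1}$. We call a function on $\Omega_P$ \emph{tempered} if each of its derivatives is $O(T^C)$, and \emph{negligible} if each is $O(T^{-N})$ for every $N$. Then $\wu$ and $W$ are tempered, and $\mathsf r$ is negligible.

Choose tempered cutoffs which are supported in $t\le2T^A$, $|y|^2\le2Ak$, $|\tau|\ge2$ and equal $1$ in $t\le T^A$, $|y|^2\le Ak$, $|\tau|\ge3$. From them we form functions $\varphi_P\ge0$ with the same support properties, such that $\varphi:=\sum_P\varphi_P\le1$, with equality wherever one of the cutoffs is $1$. The part $|\tau|\le3$ of a switched beam lies in a box, where the cutoff of a clock is $1$. Hence, on $\supp(1-\varphi)$, every beam present has $|y|^2\ge Ak$ or $t\ge T^A$. Its amplitude is $O((v\ts)^{-d/2}e^{-|y|^2/2})$. We can therefore fix $A$ so that
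\begin{equation}\label{outer}
|(1-\varphi)W|\lesssim t^{-(1+\alpha)/2}.
\end{equation}
The right side is integrable in time because the nonlinearity is of short range.

\subsection{The linearized equation}

\begin{lem}\label{lem:solve}
Let $q$ be smooth on $\Omega_P$, and suppose that it vanishes for $|y|^2>2Ak$ and near the final time of $\Omega_P$. There are smooth functions $w,g,e$ on $\Omega_P$, linear in $q$ and with the same vanishing properties, such that $g$ is normal and
\[
q-\mathcal Lw=g+e .
\]
For each $\nu$ there is $C_\nu$ such that, for every $N$,
\[
|\partial^\nu w(z)|+|\partial^\nu g(z)|+T^N|e(z)|\lesssim_{\nu,N}T^{C_\nu}\sup_{\lr{z'}\ge\lr z}\ \max_{|\nu'|\le C_\nu}|\partial^{\nu'}q(z')| .
\]
\end{lem}

\begin{proof}
We look for $w$ in the complex span of the directions of the waves $(\omega,0)$ of $P$. Let $u_\omega$ be the corresponding coordinates of $\wu$. In this proof $V=|\wu|^{p-1}$. Put
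\[
f:=w\cdot\wu,\qquad f_\mu:=w\cdot\partial_\mu\wu,\qquad f_{\mu\nu}:=w\cdot\partial_\mu\partial_\nu\wu .
\]
By Proposition \ref{prop:G}, $w\cdot\nabla F_1(\wu)=Vf$. Hence, up to the term $w\cdot\mathsf r$,
\begin{equation}\label{trace}
f^\mu{}_\mu+(1+V)f=0 .
\end{equation}

We first show that this is the only constraint: any data $(f,f_\mu,f_{\mu\nu})$ with $f_{\mu\nu}$ symmetric which satisfy \eqref{trace} are attained, up to negligible multiples of the data, by a vector $w$ depending on them linearly with tempered coefficients.

For every beam we have $L\lesssim|\ell_*|\le k^CL$. For a core this follows from $\ell/R=\ell'/R'+\ell_*/R$, since $\ell/R$ changes by $2$ during its lifetime. Let $\varsigma$ be the proper time from $z_*=(t_*,x_*)$, and use the coordinates $\varsigma$ and $\mathsf y:=\ell_*(x-x_*)/\varsigma$. Up to a constant, the leading phase of $u_\omega$ is
\[
-\big(\varsigma^2+2\varsigma\,\omega\cdot\mathsf y-\ell_*^2|\omega|^2\big)^{1/2},
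\]
and $|\mathsf y|\le|\ell_*|=o(1)\varsigma$. Its gradient is $-(1,\omega)+o(1)$, and its Hessian is $o(1)$. With $\vv=(x-x_*)/(t-t_*)$, we have
\[
\partial_\varsigma=\gamma(\partial_t+\vv\cdot\nabla),\qquad\partial_{\mathsf y}=\frac\varsigma{\ell_*}(\nabla+\vv\partial_t).
\]
Both map $\Oh(1)$ into $\Oh(1/m)$. So the first and second derivatives of $a$ and of $m\phi=\Oh(m\eps)$ are $o(1)$. Therefore
\[
\partial^\nu_{\varsigma,\mathsf y}u_\omega=\big((-i)^{|\nu|}(1,\omega)^\nu+o(1)\big)u_\omega\qquad(|\nu|\le2).
\]
Omit the derivative $\partial_\varsigma^2$. Up to signs, the remaining leading coefficients are
\[
1,\quad\omega_c,\quad\omega_c\omega_{c'},\quad i,\quad i\omega_c\qquad(1\le c\le c'\le d).
\]
As functions of $\omega\in\{0,1,2\}^d$, they are linearly independent over $\R$. We can thus prescribe the products of $w$ with all these derivatives of $\wu$. Since $\partial_\varsigma^2$ has coefficient $1$ in $\Box$, the product with $\partial_\varsigma^2\wu$ is then determined by \eqref{trace}, up to $w\cdot\mathsf r$. This proves the assertion. It also shows that the orthogonal projection $\Pi$ onto the span of $\wu$ and the $\partial_\mu\wu$ is tempered.

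Now $\mathcal L\partial_\nu\wu=\partial_\nu\mathsf r$ and, by homogeneity, $\mathcal L\wu=\mathsf r+(p-1)\nabla F_1(\wu)$. Since $W$ is symmetric, we obtain, up to negligible multiples of $w$,
\begin{equation}\label{tang}
\mathcal Lw\cdot\wu=\Box f-2\partial^\mu f_\mu+(p-1)Vf,\qquad\mathcal Lw\cdot\partial_\nu\wu=\Box f_\nu-2\partial^\mu f_{\mu\nu}.
\end{equation}
Using Lemma \ref{lem:div} with the vertex $z_*$, we define successively $\pi_{\mu\nu}$, $f$, $f_\mu$ and $f_{\mu\nu}$ by
\begin{align*}
\partial^\mu\pi_{\mu\nu}&=q\cdot\partial_\nu\wu,\\
\big(2+2V-\tfrac{(d-1)(p-1)}2V\big)f&=\pi^\mu{}_\mu-\tfrac{d-1}2\,q\cdot\wu,\\
2\partial^\mu f_\mu&=\Box f+(p-1)Vf-q\cdot\wu,\\
2f_{\mu\nu}&=\partial_\mu f_\nu+\partial_\nu f_\mu-\mathsf m_{\mu\nu}\partial^\kappa f_\kappa-\pi_{\mu\nu}-\tfrac{d-1}{2d}(\partial_\mu\partial_\nu-\mathsf m_{\mu\nu}\Box)f .
\end{align*}
The right sides of \eqref{tang} then equal $q\cdot\wu$ and $q\cdot\partial_\nu\wu$. In the trace of the last equation, the terms $\Box f$ cancel, and the second equation gives \eqref{trace}. We choose $w$ accordingly, and put $e:=\Pi(q-\mathcal Lw)$ and $g:=(1-\Pi)(q-\mathcal Lw)$. The operators $\mathcal I_c$ integrate towards the future along the timelike lines on which $y$ is constant, and $\lr z$ increases along these lines. This gives the vanishing properties and the estimates.
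\end{proof}

\subsection{Normal forces are gradients}

\begin{lem}\label{lem:extend}
Let $g\in C_c^\infty(\Omega_P)$ be normal. There is a function $G$, linear in $g$ and homogeneous of degree $p+1$, such that $\nabla G(\wu)=g$ on all of $[t_0,\infty)\times\R^d$, and
\[
\|G\|_{C^r}\lesssim T^C\|g\|_{C^r},\qquad|\nabla^2G(\wu(z))|\lesssim T^C\max_{|\nu|\le2}|\partial^\nu g(z)| .
\]
\end{lem}

\begin{proof}
Let $a_j(u)$ be the logarithm of the modulus of the coordinate of $u$ for the wave $j$ of $P$. Define the label
\[
\mathsf Z(u):=\Big(\big(a_{(0,e_i)}-a_{(0,0)}\big)_{1\le i\le d},\ a_{(0,e_1)}-a_{(0,0)}-a_{(e_1,e_1)}+a_{(e_1,0)}\Big).
\]
With $\vartheta:=\ell/R$, the difference $\mathsf Z(\wu)-(y,\vartheta)$ is a combination of the functions $\log(1+\rho_j)=\Oh(\eps)$. In the variables $(y,\vartheta)$, we have $\partial_\vartheta=D/\vartheta'-\omega\cdot\partial_y$, where $D$ belongs to the wave $j$, and
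\[
|\vartheta'|=|\ell_*|R'/R^2\ge k^{-C}/(s\ts).
\]
Outside the windows in which $P$ is switched, \eqref{eq:rho} gives $s\ts D\rho_j=\Oh(\eps)$ for these waves. Thus $\mathsf Z(\wu)$ is $C^1$-close to the identity on the set
\[
\Omega_P':=\{t\ge t_0\text{ in the lifetime of }P,\ |y|^2<4Ak,\ |\tau|>1\},
\]
which is convex in these variables. Hence it is injective on $\Omega_P'$, and its restriction to $\Omega_P$ has a tempered inverse. Let $z(u)$ be the point of $\Omega_P$ with $\mathsf Z(\wu(z))=\mathsf Z(u)$, when there is one. We set
\[
G(u):=\chi\Big(T^{C_4}\Big|\frac u{|u|}-\frac{\wu(z)}{|\wu(z)|}\Big|\Big)\Big(\frac{|u|}{|\wu(z)|}\Big)^p\,g(z)\cdot u,\qquad z=z(u),
\]
and extend $G$ by zero. For large $C_4$, the first factor keeps the coordinates of $P$ away from zero. So $G$ is smooth away from the origin and obeys the first estimate.

We claim that $0\ne\wu(z')\in\supp G$ implies $z'=z$, where $z:=z(\wu(z'))$. The directions of $\wu(z')$ and $\wu(z)$ differ by at most $2T^{-C_4}$. The vectors $\mathbf e_{k'}$, $k'\ne k$, make angles $\gtrsim k^{-2}$ with $\mathbf e_k$. So the slot of $P$ is occupied at $z'$ by $P$ itself. Suppose that $z'$ lies in a window where $P$ is switched. Then $z'$ is in a box, where the coordinates of the clocks are at least $k^{-C}|\wu|$. The same clocks must then be present at $z$, and the two values of $\mathsf T$ differ by $o(1)$. By \eqref{clock}, this contradicts the condition $|\tau|>\frac54$ at $z$. Finally, the equality of the labels shows that the values of $y$ differ by $o(1)$. Hence $z'\in\Omega_P'$, and the claim follows from injectivity.

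For $z\in\Omega_P$, the normality of $g$ gives $g\cdot\wu=0$ and $\partial_\mu g\cdot\wu=-g\cdot\partial_\mu\wu=0$. Therefore $\nabla G(\wu(z))=g(z)$. By the claim, $\nabla G(\wu)$ and $\nabla^2G(\wu)$ vanish outside $\Omega_P$. The second estimate follows from the formula for $G$.
\end{proof}

\section{A non-scattering solution}\label{S:end}

In this section, we prove Theorem \ref{thm:main}. For $\varrho\ge t_0$, the set $\mathcal M_\varrho:=\{t\ge t_0,\ \lr z\ge\varrho\}$ contains the future light cone of each of its points. We define
\begin{align*}
\|h\|_{Y_N}&:=\sup_{\varrho\ge t_0}\varrho^N\|\mathbf 1_{\mathcal M_\varrho}h\|_{L^1_tL^2_x+L^{p_*'}_{t,x}},\\
\|w\|_{X_N}&:=\sup_{\varrho\ge t_0}\varrho^N\|\mathbf 1_{\mathcal M_\varrho}w\|_{L^\infty_tL^2_x\cap L^{p_*}_{t,x}} .
\end{align*}
By Lemma \ref{Str}, $K$ is bounded from $Y_N$ to $X_N$. Implicit constants may now depend on $N$.

\begin{prop}\label{prop:inverse}
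There is $C_0$ such that the following holds for every sufficiently large $N$. To each $h\in Y_N$ we can assign, linearly, functions $w$, $g$, $\mathcal Eh$ and a potential $G_h$, homogeneous of degree $p+1$, such that
\[
\mathcal Lw=h+\mathcal Eh+g,\qquad\nabla G_h(\wu)=-g\ \text{ for }t\ge t_0+2 .
\]
If $\|h\|_{Y_N}\le1$, then $\|\mathcal Eh\|_{Y_N}+\|G_h\|_{C^r}=o(1)$ and
\begin{gather*}
\|w\|_{X_{N-C_0}}\lesssim1,\qquad\|(w,w_t)(t)\|_{H^{1/2}\times H^{-1/2}}\lesssim t^{C_0-N},\\
|g|+|\nabla^2G_h(\wu)|\lesssim\lr z^{C_0-N}.
\end{gather*}
\end{prop}

\begin{proof}
We first smooth $Kh$. Take a partition of unity subordinate to cubes of unit size with centers $z_i$. On the $i$-th cube, mollify $Kh$ at scale $\lr{z_i}^{-2d-6}$, using only later times, and let $\mathcal Sh$ be the sum of the pieces. Near this cube, $Kh$ agrees with $K(\mathbf 1_{\mathcal M_\varrho}h)$ for $\varrho=\max(t_0,\lr{z_i}/2)$. By Lemma \ref{Str}, spacetime translations of this function are H\"older continuous of order $\frac12$ in $L^\infty_tL^2_x$. So $Kh-\mathcal Sh$ is $O(\lr{z_i}^{-N-d-3})$ in $L^\infty_tL^2_x$ on the cube. Hence
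\begin{equation}\label{smooth}
\|Kh-\mathcal Sh\|_{Y_N}\lesssim t_0^{-1},\qquad|\partial^\nu\mathcal Sh|\lesssim\lr z^{C_\nu-N},
\end{equation}
with $C_\nu$ independent of $N$.

Put $q_P:=\varphi_PW\mathcal Sh$. Consider first the beams which begin at a switch, namely the exhausts and the cores $C_k$ with $k\ge k_0$. We apply Lemma \ref{lem:solve} to $q_P$, and multiply the three resulting functions by a cutoff in time which is $0$ for $\tau\le\frac32$ and $1$ for $\tau\ge2$. The commutator of $\Box$ with this cutoff is supported in $\mathcal B_k$. We subtract it from the source $q_P$ of the first clock of stage $k$. We then apply Lemma \ref{lem:solve} to the remaining beams, all of which reach back to $t_0$. Summing over $P$, we obtain
\[
\varphi W\mathcal Sh-\mathcal L\sum_Pw_P=\sum_Pg_P+\sum_Pe_P .
\]
At each point, only boundedly many terms are nonzero. Since $T^{1/2}\le\lr z\le T^{A+1}$ on $\Omega_P$, the functions $w_P$, $g_P$ and their derivatives up to order $r$ are $O(\lr z^{C-N})$, with $C$ independent of $N$. The functions $e_P$ decrease faster than any power.

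Now we set $w:=Kh-\sum w_P$, $g:=\sum g_P$, and
\[
\mathcal Eh:=(1-\varphi)WKh+\varphi W(Kh-\mathcal Sh)+\sum_Pe_P .
\]
The required identity holds, and $\|\mathcal Eh\|_{Y_N}=o(1)$ by \eqref{outer} and \eqref{smooth}. Let $G_h$ be the sum of the potentials which Lemma \ref{lem:extend} assigns to the functions $-(1-\chi(t-t_0))g_P$. Those of stage $k$ have norm $O(T^{C-N/2})$, so the series converges and its sum is $o(1)$. The other estimates follow from those above and Lemma \ref{Str}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $h$ in the unit ball of $Y_N$, we put $u:=\wu+w$, $F:=F_1+G_h$, and
\[
\mathcal N(h):=\nabla F(\wu+w)-\nabla F(\wu)-Ww .
\]
By Proposition \ref{prop:inverse}, $u$ solves \eqref{NLKG} for $t\ge t_0+2$ provided that
\begin{equation}\label{fixed}
h=-\mathsf r-\mathcal Eh-\mathcal N(h).
\end{equation}

We solve this by contraction. Since $F$ is homogeneous and of class $C^3$ on the sphere, and $|\wu|\le1$, we have
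\[
|\nabla^2F(\wu+w)-\nabla^2F(\wu)|\lesssim\|F\|_{C^3}\,\mu(|w|),\qquad\mu(x):=x^{p-1}+x^{\min(p-1,1)} .
\]
Thus, for $h,h'$ in the unit ball,
\[
|\mathcal N(h)-\mathcal N(h')|\lesssim\big(\lr z^{C_0-N}+\mu(|w|+|w'|)\big)\big(|w-w'|+\|h-h'\|_{Y_N}|w|\big).
\]
Both exponents in $\mu$ lie in $(0,\frac4d)$. Hence there is $C_5$, independent of $N$, such that
\[
\mu(x)\lesssim\lr z^{-C_0-1}\big(t^{-2}+\lr z^{C_5}x^{4/d}\big).
\]
We fix $N\ge2C_0+3$ so large that $\lr z^{C_5}|w|^{4/d}$ is bounded in $L^{(d+2)/2}_{t,x}$ for $\|w\|_{X_{N-C_0}}\lesssim1$. H\"older's inequality then gives
\[
\|\mathcal N(h)-\mathcal N(h')\|_{Y_N}\lesssim t_0^{-1}\|h-h'\|_{Y_N}.
\]
Also $\mathcal N(0)=0$ and $\|\mathsf r\|_{Y_N}=o(1)$. So \eqref{fixed} has a solution when $k_0$ is large, and $\|F-F_0\|_{C^r}=o(1)$.

Next we show that $u$ has finite energy. For $t\ge t_0+2$, we have $w=K(f-\nabla F(w))$, where
\[
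f:=g-\mathsf r-\big(\nabla F(\wu+w)-\nabla F(\wu)-\nabla F(w)\big).
\]
The expression in parentheses is $O(|w|+|w|^{\max(p-1,1)})$. If $p>2$, then $d\le3$ and $H^{1/2}\subset L^{2(p-1)}$. Hence $f\in L^1_tL^2_x$. Let $\Delta_\xi w:=w(t,x+\xi)-w(t,x)$. Lemma \ref{Str} and the bound on $\mu$ allow us to absorb the term $\Delta_\xi\nabla F(w)$, which gives
\[
\|\Delta_\xi(w,w_t)(t)\|_{H^{1/2}\times H^{-1/2}}\lesssim\int_t^\infty\|\Delta_\xi f(t')\|_{H^{-1/2}}dt' .
\]
We take the norm in $L^2(|\xi|^{-d-1}d\xi)$ and use Minkowski's inequality. This yields
\[
\|(w,w_t)(t)\|_{H^1\times L^2}\lesssim t^{C_0-N}+\int_t^\infty\|f(t')\|_{L^2}dt'\to0\qquad(t\to\infty).
\]
The beams of stage $k$ other than the core have squared norm $O(k^{-2})$ in $H^1\times L^2$, uniformly in time. Hence $u$ has finite energy. By uniqueness, it coincides for $t\ge t_0+2$ with a global energy solution, which we again call $u$.

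The core is supported in $|x|\lesssim t^b\log t$, which is contained in $|x|\le t^{b_0}$ for large $t$. As $t\to\infty$, its spatial gradient tends to zero in $L^2$. The squared $L^2$-norms of the core and of its time derivative both tend to
\[
E_0:=\mathsf a_0^2\sum_{(\omega,\beta)\in\mathcal J}\int_{\R^d}e^{-2|y|^2+2\beta\cdot y}dy .
\]
Moreover $\int F(u)dx\to0$, since $\|\wu(t)\|_{L^\infty}\to0$ and $w(t)\to0$ in $H^1$. Therefore $E_0\le E(u)\le E_0+C/k_0$, and the left side of \eqref{trapped} is at least $E_0$. Choosing first $\mathsf a_0$ small and then $k_0$ large, we obtain $0<E(u)<\epsilon_0$ and \eqref{trapped}.

For a free solution of finite energy, the integral in \eqref{trapped} tends to zero. This follows from the $t^{-d/2}$ decay for Schwartz data, since $b_0<1$, and by density in general. Hence $u$ does not scatter.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bre84}
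P. Brenner, \textit{On space-time means and everywhere defined scattering operators for nonlinear Klein-Gordon equations}, Math. Z. \textbf{186} (1984), 383--391.

\bibitem{BGTV}
N. Burq, V. Georgiev, N. Tzvetkov, and N. Visciglia, \textit{$H^1$ scattering for mass-subcritical NLS with short-range nonlinearity and initial data in $\Sigma$}, arXiv:2111.07802.

\bibitem{CGM}
X. Cheng, Z. Guo, and S. Masaki, \textit{Scattering for the mass-critical nonlinear Klein-Gordon equations in three and higher dimensions}, arXiv:2003.01468.

\bibitem{GV85a}
J. Ginibre and G. Velo, \textit{The global Cauchy problem for the nonlinear Klein-Gordon equation}, Math. Z. \textbf{189} (1985), 487--505.

\bibitem{GV85b}
J. Ginibre and G. Velo, \textit{Time decay of finite energy solutions of the nonlinear Klein-Gordon and Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{43} (1985), 399--442.

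\bibitem{HN09}
N. Hayashi and P. I. Naumkin, \textit{Scattering operator for nonlinear Klein-Gordon equations}, Commun. Contemp. Math. \textbf{11} (2009), 771--781.

\bibitem{IIO}
M. Ikeda, T. Inui, and M. Okamoto, \textit{Scattering for the one-dimensional Klein-Gordon equation with exponential nonlinearity}, J. Hyperbolic Differ. Equ. \textbf{17} (2020), 295--354.

\bibitem{IO16}
P. Isett and S.-J. Oh, \textit{On nonperiodic Euler flows with H\"older regularity}, Arch. Ration. Mech. Anal. \textbf{221} (2016), 725--804.

\bibitem{KSV12}
R. Killip, B. Stovall, and M. Visan, \textit{Scattering for the cubic Klein-Gordon equation in two space dimensions}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1571--1631.

\bibitem{Lee}
G. E. Lee, \textit{Breakdown of regularity of scattering for mass-subcritical NLS}, arXiv:1909.06032.

\bibitem{MS72}
C. S. Morawetz and W. A. Strauss, \textit{Decay and scattering of solutions of a nonlinear relativistic wave equation}, Comm. Pure Appl. Math. \textbf{25} (1972), 1--31.

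\bibitem{Nak99}
K. Nakanishi, \textit{Energy scattering for nonlinear Klein-Gordon and Schr\"odinger equations in spatial dimensions 1 and 2}, J. Funct. Anal. \textbf{169} (1999), 201--225.

\bibitem{Nak01a}
K. Nakanishi, \textit{Remarks on the energy scattering for nonlinear Klein-Gordon and Schr\"odinger equations}, Tohoku Math. J. (2) \textbf{53} (2001), 285--303.

\bibitem{Nak01b}
K. Nakanishi, \textit{Asymptotically-free solutions for the short-range nonlinear Schr\"odinger equation}, SIAM J. Math. Anal. \textbf{32} (2001), 1265--1271.

\bibitem{Nash}
J. Nash, \textit{The imbedding problem for Riemannian manifolds}, Ann. of Math. (2) \textbf{63} (1956), 20--63.

\bibitem{Sas26}
H. Sasaki, \textit{Small data scattering for the three-dimensional nonlinear Klein-Gordon equation with power $5/3<p\le9/5$}, arXiv:2612.33908.

\bibitem{See64}
R. T. Seeley, \textit{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc. \textbf{15} (1964), 625--626.

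\bibitem{Tao16}
T. Tao, \textit{Finite time blowup for a supercritical defocusing nonlinear wave system}, Anal. PDE \textbf{9} (2016), 1999--2030.

\bibitem{Tao18}
T. Tao, \textit{Finite time blowup for a supercritical defocusing nonlinear Schr\"odinger system}, Anal. PDE \textbf{11} (2018), 383--438.

\bibitem{TY84}
Y. Tsutsumi and K. Yajima, \textit{The asymptotic behavior of nonlinear Schr\"odinger equations}, Bull. Amer. Math. Soc. (N.S.) \textbf{11} (1984), 186--188.

\end{thebibliography}
\end{document}
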